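\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sub}{Sub}

\newcommand{\OC}{\mathbf{OC}}
\newcommand{\SEM}{\mathbf{SEM}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dual}{\overleftarrow}

\begin{document}

\title[Definability in the lattice of overcommutative varieties]{Definability
and automorphisms in the lattice\\
of overcommutative semigroup varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semigroup, variety, lattice of varieties, overcommutative variety,
modular element, first-order definability, automorphism}

\subjclass[2020]{Primary 20M07, secondary 08B15, 03C40}

\begin{abstract}
We determine the expressive power of the first-order language of the lattice
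$\OC$ of all overcommutative (that is, non-periodic) semigroup varieties.
First, a relation on $\OC$ is first-order definable if and only if it is
invariant under duality and definable in second-order arithmetic. Second,
duality is the only non-trivial automorphism of $\OC$. Third, a single
first-order sentence characterizes $\OC$ up to isomorphism among complete
lattices. As a corollary, every finitely based overcommutative variety is
definable up to duality in $\OC$. This is the analogue for $\OC$ of a
conjecture of Je\v{z}ek and McKenzie. The analogue for the lattice of
commutative varieties is known to be false.
\end{abstract}

\maketitle

\section{Introduction and summary}
\label{intr}

Much is known about special elements of the lattice $\SEM$ of all semigroup
varieties and of its main sublattices; see the surveys~\cite{SVV,Ver-survey}.
Two kinds of them are particularly relevant here. An element $x$ of a lattice
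$L$ is called
\begin{align*}
&\text{\emph{modular} if}&&\forall\,y,z\in L\colon\quad y\le z
\longrightarrow(x\vee y)\wedge z=(x\wedge z)\vee y,\\
&\text{\emph{upper-modular} if}&&\forall\,y,z\in L\colon\quad y\le x
\longrightarrow x\wedge(y\vee z)=y\vee(x\wedge z).
\end{align*}
\emph{Lower-modular} elements are defined dually to upper-modular ones. An
element is \emph{neutral} if it generates a distributive sublattice together
with any two elements.

A theorem about special elements translates one first-order lattice formula
into the language of identities. For instance, Shaprynski\v{\i}~\cite{Sha}
did this for lower-modularity in the lattice $\mathbf{Com}$ of commutative
semigroup varieties. The general question behind such results is which
properties of varieties can be expressed by lattice formulas at all. It goes
back to Tarski and McKenzie. For the lattices of all varieties of a given
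similarity type it was studied by Je\v{z}ek, who started from modular
elements~\cite{Jez-I} and arrived at definability and
automorphisms~\cite{Jez-III}.

A relation on a lattice $L$ is \emph{definable in} $L$ if it is defined by a
first-order lattice formula without parameters. We write
$\dual{\mathcal V}$ for the variety \emph{dual} to a semigroup variety
$\mathcal V$; its identities are those of $\mathcal V$ read backwards.
Duality is an automorphism of $\SEM$, and a relation invariant under it is
called \emph{self-dual}. A variety $\mathcal V$ is \emph{definable up to
duality} if the set $\{\mathcal V,\dual{\mathcal V}\}$ is definable.

\begin{proposition}[Je\v{z}ek and McKenzie~\cite{JM}]
\label{JM}
Every finitely based locally finite semigroup variety and every variety
generated by a finite semigroup is definable up to duality in $\SEM$. The
sets of finitely based, of locally finite, and of finitely generated
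varieties are definable in $\SEM$.\qed
\end{proposition}

Je\v{z}ek and McKenzie conjectured that every finitely based variety is
definable up to duality in $\SEM$. Inside $\mathbf{Com}$, where all varieties
are finitely based and equal to their duals, the corresponding statement
fails.

\begin{proposition}[Kisielewicz~\cite{Kis}, Grech~\cite{Gre}]
\label{Com}
The lattice $\mathbf{Com}$ has non-trivial automorphisms. In particular, some
commutative varieties are not definable in $\mathbf{Com}$.\qed
\end{proposition}

We consider the lattice $\OC$ of \emph{overcommutative} varieties, that is,
of those containing the variety $\mathcal{COM}$ of all commutative
semigroups. These are exactly the non-periodic varieties. The lattice $\OC$
has the cardinality of the continuum and contains every finite lattice.
Volkov~\cite{Vol} decomposed it into a subdirect product of finite lattices,
and its neutral, distributive, and codistributive elements were found
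in~\cite{Ver-OC,SV}. As far as we know, neither its automorphisms nor its
definable elements have been determined.

We describe all relations definable in $\OC$. An identity is \emph{balanced}
if each letter occurs equally often on its two sides. A variety is
overcommutative if and only if all its identities are balanced. Fix a
computable bijection between the balanced identities and the set $\mathbb N$
of positive integers. Then $\mathcal V\in\OC$ is determined by the set
$\Id(\mathcal V)\subseteq\mathbb N$ of the numbers of its identities. We call
a $k$-ary relation $R$ on $\OC$ \emph{second-order definable} if the set
$$\{(\Id(\mathcal V_1),\dots,\Id(\mathcal V_k))\mid(\mathcal V_1,\dots,
\mathcal V_k)\in R\}$$
is defined by a parameter-free formula of second-order arithmetic. Such a
formula may quantify over words, deductions, identity systems, varieties, and
countable semigroups. So the properties of varieties met in practice are
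second-order definable. We prove three theorems.

\begin{theorem}
\label{definability}
A relation on $\OC$ is definable in $\OC$ if and only if it is self-dual and
second-order definable.
\end{theorem}

\begin{theorem}
\label{automorphisms}
The lattice $\OC$ has exactly two automorphisms, the identity map and
duality.
\end{theorem}

\begin{theorem}
\label{axiom}
There is a first-order lattice sentence that holds in a complete lattice $L$
if and only if $L$ is isomorphic to $\OC$.
\end{theorem}

Theorem~\ref{definability} implies the analogue for $\OC$ of the conjecture
of Je\v{z}ek and McKenzie. Definability in $\OC$ is a~priori stronger than
definability in $\SEM$, because quantifiers may no longer range over periodic
varieties. In particular, the 0-reduced varieties used in~\cite{JM} are not
available. As a by-product, we confirm the original conjecture for all
non-periodic varieties and for a class of periodic ones. We do not settle it
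for arbitrary periodic varieties.

The proof starts from special elements. Neutral elements locate the factors
of Volkov's decomposition. One series of factors consists of the partition
lattices on the sets of positions in a word, and there we find arithmetic.
Another series consists of the subgroup lattices of symmetric groups, and
there we find the permutational identities. Modular and upper-modular
elements of the factors then single out individual words. From these
ingredients every balanced identity is obtained in a bounded number of steps.
The overall plan, to interpret arithmetic and then define an isomorphism onto
the arithmetical copy of the structure, is the bi-interpretability method
known from the work of Slaman and Woodin on degree structures
(see~\cite{Sla}). Coding relations in partition lattices is also classical
(see~\cite{BS}).

Section~\ref{prel} collects auxiliary facts. In Section~\ref{proof} we
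define all balanced identities by one formula
(Proposition~\ref{identities}) and deduce
Theorems~\ref{definability}--\ref{axiom}. Section~\ref{corol} is devoted to
corollaries.

\section{Preliminaries}
\label{prel}

Let $F$ be the free semigroup on the letters $x_1,x_2,\dots$. Equality of
words is written as $\equiv$. By a \emph{theory} we mean a fully invariant
congruence on $F$ that consists of balanced identities. Theories form a
complete lattice $\B$ anti-isomorphic to $\OC$, and we work in $\B$
throughout. The theory generated by a set $\Sigma$ of balanced identities is
denoted by $\langle\Sigma\rangle$. It is the equivalence relation generated
by the pairs $(a\xi(u)b,a\xi(v)b)$, where $u=v$ lies in $\Sigma$, $\xi$ is an
endomorphism of $F$, and $a,b$ are possibly empty words.

Let $\Lambda$ be the set of integer partitions $\lambda=(\lambda_1,\dots,
\lambda_m)$ with $\lambda_1\ge\dots\ge\lambda_m\ge1$ and $m\ge2$. Put
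$|\lambda|=\lambda_1+\dots+\lambda_m$. The partitions $1^n=(1,\dots,1)$ are
called \emph{linear}. Let $W_\lambda$ be the set of words in
$x_1,\dots,x_m$ that contain each $x_i$ exactly $\lambda_i$ times. After
renaming letters, both sides of a non-trivial balanced identity lie in some
$W_\lambda$.

Let $G_\lambda$ be the group of those permutations of $x_1,\dots,x_m$ that
preserve the multiplicities $\lambda_i$. It acts freely on $W_\lambda$. We
write $Gu$ for the orbit of $u\in W_\lambda$. The $G_\lambda$-invariant
equivalence relations on $W_\lambda$ are called \emph{congruences}. They form
a lattice $C_\lambda$ with least element $\Delta$ and greatest element
$\nabla$. For $u,v\in W_\lambda$, let $[u,v]$ be the congruence generated by
the pair $(u,v)$. The restriction of a theory $\theta$ to $W_\lambda$ is a
congruence, denoted by $\theta_\lambda$.

The following lemma is the form of Volkov's decomposition~\cite{Vol} that we
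need.

\begin{lemma}
\label{decomposition}
A theory $\theta$ is determined by the congruences $\theta_\lambda$, and
each map $\theta\mapsto\theta_\lambda$ preserves arbitrary joins and meets.
If $\alpha\in C_\lambda$ then $\langle\alpha\rangle_\lambda=\alpha$.
\end{lemma}

\begin{proof}
Theories are invariant under renaming letters, their joins and non-empty
meets are those of equivalence relations, and $W_\lambda$ is a class of the
greatest theory. This gives the first statement. If both $u$ and $a\xi(u)b$
lie in $W_\lambda$, then $a$ and $b$ are empty and $\xi$ acts on the letters
of $u$ as an element of $G_\lambda$. This gives the second one.
\end{proof}

\begin{lemma}[{\cite{Ver-OC}, \cite[Proposition~2.1]{SV}}]
\label{neutral}
A theory $\theta$ is a neutral element of $\B$ if and only if
$\theta_\lambda\in\{\Delta,\nabla\}$ for all $\lambda\in\Lambda$.\qed
\end{lemma}

Following~\cite{SV}, we write $\lambda\preceq\mu$ if $\mu$ is obtained from
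$\lambda$ by appending some parts equal to~1 and then merging some parts.
This is a partial order in which every element has finitely many
predecessors. Note that
\begin{equation}
\label{order}
u\in W_\lambda\ \text{ and }\ a\xi(u)b\in W_\mu\quad\text{imply}\quad
\lambda\preceq\mu.
\end{equation}
Indeed, up to the order of letters, $a\xi(u)b$ arises from a word
$uy_1\cdots y_k$, where $y_1,\dots,y_k$ are new letters, by substituting
letters for letters.

We call a congruence a \emph{Rees congruence} if it has exactly one
non-singleton class, and \emph{mixing} if it relates two words from different
orbits. The proof of the next lemma uses the same device as the proof
of~\cite[Lemma~3.1]{Sha}.

\begin{lemma}
\label{Rees}
A mixing congruence $\alpha\in C_\lambda$ is a Rees congruence if and only
if it is both modular and upper-modular in $C_\lambda$.
\end{lemma}

\begin{proof}
\emph{Necessity}. An equivalence relation with one non-singleton class is a
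modular~\cite[Proposition~2.2]{Jez-I} and an
upper-modular~\cite[Proposition~3]{VV} element of the lattice of all
equivalence relations on its underlying set. Both properties pass to the
sublattice $C_\lambda$.

\emph{Sufficiency}. Let $u\,\alpha\,v$ with $Gu\ne Gv$, and let
$g\in G_\lambda$. Put $\beta=[u,gu]$ and $\gamma=\beta\vee[v,gv]$. Since
$v\,\alpha\,u\,\beta\,gu\,\alpha\,gv$, modularity gives
$$(v,gv)\in(\alpha\vee\beta)\wedge\gamma=(\alpha\wedge\gamma)\vee\beta.$$
The congruence $\gamma$ is not mixing, and $\beta$ is trivial on $Gv$. Hence
$v\,\alpha\,gv$. So the $\alpha$-class $S$ containing $u$ and $v$ is
$G_\lambda$-invariant.

Suppose that $s\,\alpha\,t$ for distinct words $s,t\notin S$. Now put
$\beta=[u,v]$ and $\gamma=[u,s]\vee[v,t]$. Since $\beta\le\alpha$,
upper-modularity gives
$$(s,t)\in\alpha\wedge(\beta\vee\gamma)=\beta\vee(\alpha\wedge\gamma).$$
The classes of $\gamma$ are the components of the graph with the edges
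$\{gu,gs\}$ and $\{gv,gt\}$, $g\in G_\lambda$. In this graph all vertices
$gu$ and $gv$ have degree~1, so a $\gamma$-class contains at most one word
outside $S$. Thus $\{s\}$ is a class of $\alpha\wedge\gamma$. It is also a
class of $\beta$, and hence of their join, a contradiction.
\end{proof}

The symmetric group $S_n$ acts on the right on words of length $n$ by
permuting positions: the $i$th letter of $u\pi$ is the $\pi(i)$th letter of
$u$. This action commutes with renaming letters. For a subgroup $H$ of $S_n$,
let $P(H)$ be the theory generated by the identities
$x_1\cdots x_n=(x_1\cdots x_n)\pi$ with $\pi\in H$. If $H$ is generated by
$\pi$, we write $P(\pi)$.

\begin{lemma}
\label{subgroups}
The map $H\mapsto P(H)_{1^n}$ is an isomorphism from the subgroup lattice
$\Sub(S_n)$ onto $C_{1^n}$. If $|\lambda|=n$ then the classes of
$P(H)_\lambda$ are the sets $uH$ with $u\in W_\lambda$.
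\end{lemma}

\begin{proof}
An identity of length $n$ can be applied to a word of length $n$ only by
substituting letters for letters. This proves the second statement. The first
follows because $W_{1^n}$ is the regular $S_n$-set, whose congruences are the
partitions into left cosets of subgroups.
\end{proof}

Put $\rho=\langle xyz=xzy\rangle$ and $\dual\rho=\langle xyz=yxz\rangle$. A
balanced identity lies in $\rho$ [in $\dual\rho$] if and only if its sides
have the same first [last] letter.

\begin{lemma}
\label{orientation}
The theories $\rho$ and $\dual\rho$ are the only theories of the form $P(H)$
such that $H$ is a non-trivial subgroup of $S_3$ and $P(H)_{1^4}\ne\nabla$.
\end{lemma}

\begin{proof}
These two theories have the stated property. Any other non-trivial subgroup
of $S_3$ yields $xyz=zyx$ or $xyz=yzx$. Multiply such an identity by a new
letter on the right, multiply it on the left, or replace $y$ by a product of
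two letters. From $xyz=zyx$ we get the transpositions $(13)$, $(24)$, and
$(14)$. From $xyz=yzx$ we get 3-cycles on $\{1,2,3\}$ and $\{2,3,4\}$ and a
4-cycle. In both cases these permutations generate $S_4$.
\end{proof}

Let $\varepsilon_k$ be the identity $xy^px=y^px^2$, where $p$ is the $k$th
odd prime.

\begin{lemma}
\label{independent}
None of the identities $\varepsilon_k$ follows from the others.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be distinct odd primes. It suffices to show that applying
$xy^px=y^px^2$ cannot change the word $w\equiv xy^qx$. Suppose that
$\xi(xy^px)$ or $\xi(y^px^2)$ is a factor of $w$. Since $p\ge3$, the word
$\xi(y)$ is a power of $y$. If $\xi(x)$ is also a power of $y$, the
application changes nothing. Otherwise the two copies of $\xi(x)$ contain the
first and the last letter of $w$ respectively. This is impossible for
$\xi(y^px^2)$. For $\xi(xy^px)$ it forces $\xi(x)\equiv x$, and then $p$
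divides $q$, a contradiction.
\end{proof}

\section{Proofs of main results}
\label{proof}

Up to the end of the proof of Proposition~\ref{identities}, `definable' means
definable in $\B$ \emph{with the single parameter} $\rho$, unless stated
otherwise. We use interpretations in the usual way. A collection of objects
is \emph{interpreted} if its members are represented by the tuples from a
definable set, modulo a definable equivalence relation. We may then quantify
over these objects and speak of definable relations between them.

\begin{lemma}
\label{factors}
The ordered set $\Lambda$ and the collection of pairs $(\lambda,\alpha)$ with
$\alpha\in C_\lambda$ are interpreted in $\B$ without parameters. The
following are definable without parameters, uniformly in $\lambda$:
\begin{itemize}
\item[\textup{(i)}]the order of $C_\lambda$, the map
$\theta\mapsto\theta_\lambda$, and the map
$\alpha\mapsto\langle\alpha\rangle$;
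\item[\textup{(ii)}]the set of linear partitions and the map
$\lambda\mapsto1^{|\lambda|}$;
\item[\textup{(iii)}]the set $\{\rho,\dual\rho\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U\subseteq\Lambda$ be an up-set. By~\eqref{order}, there is a theory
$\tau(U)$ whose restrictions are $\nabla$ for $\lambda\in U$ and $\Delta$ for
$\lambda\notin U$. It is neutral by Lemma~\ref{neutral}.

Conversely, let $\theta$ be neutral and $\theta_\lambda=\nabla$. If $\mu$
arises from $\lambda$ by appending a part~1, then multiplication by a new
letter shows that $\theta_\mu\ne\Delta$, so $\theta_\mu=\nabla$. If $\mu$
arises by merging two parts, then again $\theta_\mu=\nabla$, because every
identity on $W_\mu$ is obtained from an identity on $W_\lambda$ by
identifying two letters and renaming. So the neutral elements of $\B$ are
exactly the theories $\tau(U)$.

We represent $\lambda$ by $\tau^\lambda=\tau(\{\mu\mid\mu\succeq\lambda\})$.
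These theories are precisely the neutral elements having a greatest neutral
element strictly below them. For $\tau^\lambda$, that element is
$\tau^\lambda_*=\tau(\{\mu\mid\mu\succ\lambda\})$. Also,
$\lambda\preceq\mu$ if and only if $\tau^\mu\le\tau^\lambda$.

(i) By Lemma~\ref{decomposition}, each element of $C_\lambda$ has the form
$\theta_\lambda$, and
$$\theta_\lambda\le\theta'_\lambda\quad\text{if and only if}\quad
\theta\wedge\tau^\lambda\le\theta'\vee\tau^\lambda_*.$$
We represent $(\lambda,\theta_\lambda)$ by $(\tau^\lambda,\theta)$. The theory
$\langle\alpha\rangle$ is the least $\theta$ with $\theta_\lambda\ge\alpha$.

(ii) The predecessors of a linear partition form a chain. If $\lambda$ is not
linear, then every $\mu\succ\lambda$ lies above the incomparable partitions
$(2,1)$ and $1^4$. So $\lambda$ is linear if and only if, for some
$\mu\succ\lambda$, the predecessors of $\mu$ form a chain. Further,
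$1^{|\lambda|}$ is the greatest linear partition $\preceq\lambda$.

(iii) The partitions $1^3$ and $1^4$ are the second and the third members of
the chain of linear partitions. Now apply (i) and Lemmas~\ref{subgroups}
and~\ref{orientation}.
\end{proof}

For $n\ge3$, put $h_n=(n-1,1)$. Writing $x,y$ for $x_1,x_2$, we identify the
word $x^{i-1}yx^{n-i}$ with the number $i$. The group $G_{h_n}$ is trivial.
Thus $C_{h_n}$ is the lattice of all equivalence relations on
$[n]=\{1,\dots,n\}$.

\begin{lemma}
\label{arithmetic}
The structure $(\mathbb N,+,\cdot)$ is interpreted so that the map
$n\mapsto h_n$ and the relation `$\alpha\in C_{h_n}$ and $i\,\alpha\,j$'
between $n$, $\alpha$, $i$, and $j$ are definable.
\end{lemma}

\begin{proof}
We first define the set of the partitions $h_n$. Let $\lambda$ be non-linear.
The congruence $\rho_\lambda$ is mixing, since it relates words beginning
with $x_1x_1x_2$ and with $x_1x_2x_1$. Its classes correspond to the possible
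first letters. If $\lambda=h_n$, it has two classes and exactly one of them is
a singleton. For any other non-linear $\lambda$ it has at least two classes
and none of them is a singleton. So the $h_n$ are the non-linear partitions
$\lambda$ for which $\rho_\lambda$ is a Rees congruence. This condition is
definable by Lemma~\ref{Rees}. By Lemma~\ref{factors}(ii), the order of the
$h_n$ by the value of $n$ is definable too.

Every element of $C_{h_n}$ other than $\Delta$ is mixing, so the Rees
congruences in $C_{h_n}$ are definable. Represent the point $i\in[n]$ by the
congruence $c_{n,i}$ with the classes $\{i\}$ and $[n]\setminus\{i\}$. These
are exactly the coatoms that are Rees congruences. For $i\ne j$, the atom
$[i,j]$ is the meet of all $c_{n,k}$ with $k\ne i,j$, and $i\,\alpha\,j$
means that $[i,j]\le\alpha$. So, uniformly in $n$, we may quantify over the
points of $[n]$ and over the equivalence relations on $[n]$. Using classes of
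equivalence relations, we may also quantify over the subsets of $[n]$.

Next we recover the order of $[n]$. Let $u,v\in W_{h_n}$, and suppose that
$a\xi(u)b$ and $a\xi(v)b$ are distinct words in $W_{h_m}$. Since $x$ is
repeated in $u$,
\begin{equation}
\label{hook}
\xi(x)\ \text{is a power of}\ x,\ \text{and}\ y\ \text{occurs in}\ \xi(y).
\end{equation}
If $m=n+1$ then $\xi(x)\equiv x$, because $2(n-1)+1>n+1$. Hence, for
$[i,j]\in C_{h_n}$,
$$\bigl\langle[i,j]\bigr\rangle_{h_{n+1}}=[i,j]\vee[i+1,j+1].$$
For $i\ne j$ this is a Rees congruence if and only if $|i-j|=1$. So adjacency
in $[n]$ is definable. The point~1 is definable because
$c_{n,1}=\rho_{h_n}$. Finally, $i\le j$ if and only if $i$ lies in every
subset of $[n]$ that contains 1 and $j$ and is connected under adjacency.

Now we match the points of different sets $[n]$. For $i<n$, let
$\sigma_{n,i}\in C_{h_n}$ be the Rees congruence with the class
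$\{i,\dots,n\}$. We claim that
$$\langle\sigma_{n,i}\rangle_{h_m}=\sigma_{m,i}\quad\text{for all}\ m\ge n.$$
Multiplying by powers of $x$ on both sides links all the points
$i,\dots,m$. On the other hand, by~\eqref{hook}, in both sides of a
non-trivial consequence the letter $y$ is preceded by at least $i-1$ letters.
This proves the claim. So the equality of numbers $i\in[n]$ and $j\in[m]$ is
definable when $i<n$ and $j<m$. In general, $i=j$ if and only if both
equal~1 or their predecessors are equal.

Identifying equal points, we interpret $(\mathbb N,\le)$, together with
quantification over finite sets and over equivalence relations on finite
sets. Finite sets $A$ and $B$ have the same size if and only if some
equivalence relation splits their symmetric difference into pairs, each with
one element from $A$ and one from $B$. Then $a+b=c$ says that $[b]$ and
$[c]\setminus[a]$ have the same size. Likewise, $ab=c$ says that some
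equivalence relation on $[c]$ has all classes of the size of $[b]$ and a set
of representatives of the size of $[a]$.
\end{proof}

We encode finite objects, such as words and permutations, by numbers. By
Lemma~\ref{arithmetic}, all computable relations between them are definable.
Let $(a_e)$ be a family of theories or congruences indexed by a computable
set of finite objects. We call the family \emph{definable} if the map
$e\mapsto a_e$ is definable.

We shall repeatedly use the following observation. Suppose that, for every
$e$, one and the same first-order condition singles out $a_e$ in terms of
definable families and computable relations between indices. Then $(a_e)$ is
definable. Such a condition may involve the meet of a computably specified
subfamily, and it may distinguish finitely many computable cases.

For a word $u$ of length $n$, put $Y_u=\{\pi\in S_n\mid u\pi\equiv u\}$.

\begin{lemma}
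\label{permutations}
The families $P(Y_u)$ and $P(\pi)$, indexed by the words $u$ of length
$n\ge3$ and the permutations $\pi\in S_n$ with $n\ge3$, are definable.
\end{lemma}

\begin{proof}
By Lemma~\ref{subgroups} we identify $\Sub(S_n)$ with $C_{1^n}$. The map
$H\mapsto P(H)$ is then definable by Lemma~\ref{factors}(i). The classes of
$P(H)_{h_n}$ are the orbits of $H$ on $[n]$. So, by Lemma~\ref{arithmetic},
our formulas may refer to these orbits.

The group $Y_u$ is the greatest subgroup such that $u$ has equal letters in
any two positions from the same orbit. If $\pi$ is an involution, then the
group generated by $\pi$ is the only atom of $\Sub(S_n)$ with the same orbits
as $\pi$. If $\pi=1$ then $P(\pi)$ is the least theory.

Let the order of $\pi$ be at least~3. As is well known, $\pi=\pi_1\pi_2$ for
some involutions $\pi_1$ and $\pi_2$, which we choose computably. The join of
the groups generated by $\pi_1$ and by $\pi_2$ is a dihedral group $D$. Its
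elements are the powers of $\pi$ and the involutions $\pi^k\pi_1$. So $\pi$
generates the greatest subgroup of $D$ that contains none of the involutions
$\pi^k\pi_1$.
\end{proof}

For a non-linear partition $\lambda$ and $u\in W_\lambda$, let
$R_u\in C_\lambda$ be the congruence whose classes are $W_\lambda\setminus Gu$
and the singletons contained in $Gu$.

\begin{lemma}
\label{words}
The family $(R_u)$ is definable. In particular, so is the map sending
$u\in W_\lambda$ to $\lambda$, for non-linear $\lambda$.
\end{lemma}

\begin{proof}
Let $u\in W_\lambda$, and let $\mu$ be a non-linear partition with
$|\mu|=|\lambda|$. Since $u$ has a repeated letter, $Y_u$ contains a
transposition $(ij)$. Take a third position $k$ and a word $w\in W_\mu$ with
$x_1$ in the positions $i,k$ and $x_2$ in the position $j$. The word $w(ij)$
has different letters in the positions $i$ and $k$, so it is not in $Gw$. By
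Lemma~\ref{subgroups}, the congruence $P(Y_u)_\mu$ is mixing.

By Lemma~\ref{Rees}, the elements of $C_\mu$ above $P(Y_u)_\mu$ that are
both modular and upper-modular are exactly the Rees congruences above
$P(Y_u)_\mu$. There is a least one, say $R_{u,\mu}$. Its non-singleton class
consists of all words in $W_\mu$ not fixed by $Y_u$. By
Lemma~\ref{permutations}, $R_{u,\mu}$ is definable from $u$ and $\mu$.

A word is fixed by $Y_u$ if and only if it is obtained from $u$ by
substituting letters for letters. The set $W_\mu$ contains such a word if and
only if $\lambda\preceq\mu$. For $\mu=\lambda$ these words form the orbit
$Gu$. Thus $\lambda$ is the least of our partitions $\mu$ with
$R_{u,\mu}\ne\nabla$, and $R_u=R_{u,\lambda}$.
\end{proof}

All three theorems rest on the following statement.

\begin{proposition}
\label{identities}
The family of the theories $\langle u=v\rangle$, indexed by all balanced
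identities $u=v$, is definable.
\end{proposition}

\begin{proof}
A trivial identity generates the least theory, and $xy=yx$ generates the
greatest one. After a computable renaming of letters, we may therefore assume
that $u$ and $v$ are distinct words in $W_\lambda$ with $n=|\lambda|\ge3$.
Then $v\equiv u\pi$ for some $\pi\in S_n$. If $\lambda$ is linear, then
$\langle u=v\rangle=P(\pi)$ and Lemma~\ref{permutations} applies.

Let $\lambda$ be non-linear. By Lemma~\ref{factors}(i), it suffices to define
the congruence $[u,v]$. We shall use the equality
\begin{equation}
\label{triangle}
[u,v]=\bigl([u,w]\vee[w,v]\bigr)\wedge R_w\quad\text{for}\ w\in W_\lambda
\setminus(Gu\cup Gv).
\end{equation}
To prove it, consider the graph with the edges $\{gu,gw\}$ and $\{gw,gv\}$,
$g\in G_\lambda$. Since the action is free, the only neighbours of $gw$ are
$gu$ and $gv$. So two words outside $Gw$ are connected in this graph if and
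only if they are related by $[u,v]$. The words of $Gw$ form singleton classes
on both sides of~\eqref{triangle}.

We consider three cases. Each of them uses only the preceding ones.

\smallskip

\emph{Case}~1: $v\equiv u\pi$ for some involution $\pi$. The meet of all
$R_w$ with $w\in W_\lambda\setminus(Gu\cup Gv)$ is the Rees congruence with
the class $Gu\cup Gv$. By Lemma~\ref{subgroups}, the classes of
$P(\pi)_\lambda$ that meet this set are the pairs $\{gu,gv\}$. Hence
$$[u,v]=P(\pi)_\lambda\wedge\bigwedge_{w\notin Gu\cup Gv}R_w,$$
and Lemmas~\ref{permutations} and~\ref{words} apply.

\smallskip

\emph{Case}~2: $Gu\ne Gv$, and Case~1 does not apply. Write
$v\equiv u\pi_1\pi_2$ with involutions $\pi_1,\pi_2$, and put
$w\equiv u\pi_1$. Then $w$ differs from $u$ and $v$, and the congruences
$[u,w]$ and $[w,v]$ are covered by Case~1. If $w\notin Gu\cup Gv$, we
use~\eqref{triangle}.

Otherwise we may assume by symmetry that $w\equiv gu$ with $1\ne g\in
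G_\lambda$. Then $u\equiv w\pi_1\equiv g(u\pi_1)\equiv g^2u$, so $g^2=1$. The
non-singleton classes of $\gamma=[u,w]\vee[w,v]$ are therefore the translates
of the set $\{u,gu,v,gv\}$. Consequently, there are exactly four atoms below
$\gamma$, namely
$$[u,gu],\qquad[v,gv],\qquad[w,v]=[u,gv],\qquad[u,v]=[gu,gv].$$
The first lies below $R_v$ and the second lies below $R_u$. So $[u,v]$ is the
only atom below $\gamma$ that differs from $[w,v]$ and lies below neither
$R_u$ nor $R_v$.

\smallskip

\emph{Case}~3: $Gu=Gv$. Since $\lambda$ is non-linear, there is a word
$w\in W_\lambda\setminus Gu$. The congruences $[u,w]$ and $[w,v]$ are covered
by Cases~1 and~2, and we use~\eqref{triangle}.

\smallskip

The distinction of cases and all the choices can be made computably from $u$
and $v$. So the whole family is definable.
\end{proof}

For $\theta\in\B$, let $\Id(\theta)$ be the set of the numbers of the
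identities in $\theta$, and put
$$A(\theta)=\{k\in\mathbb N\mid\langle\varepsilon_k\rangle\le\theta\}.$$
By Proposition~\ref{identities}, the relations $k\in\Id(\theta)$ and
$k\in A(\theta)$ are definable with the parameter $\rho$. By
Lemma~\ref{independent}, every set $K\subseteq\mathbb N$ has the form
$A(\theta)$: take $\theta=\langle\varepsilon_k\mid k\in K\rangle$.

\begin{proof}[Proof of Theorem~\textup{\ref{definability}}]
\emph{Necessity}. A definable relation is invariant under automorphisms, so
it is self-dual. The condition that a set $X\subseteq\mathbb N$ has the form
$\Id(\theta)$ is expressed by an arithmetical formula $T(X)$, and the order of
$\B$ is the inclusion of such sets. Hence every lattice formula translates
into second-order arithmetic.

\emph{Sufficiency}. Let $R$ be a self-dual relation on $\B$ given by a
formula $\Phi(X_1,\dots,X_m)$ of second-order arithmetic. Let the number
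variables of $\Phi$ range over the copy of $\mathbb N$ from
Lemma~\ref{arithmetic}. Replace $k\in X_i$ by $k\in\Id(\theta_i)$. Replace
each quantifier over a set variable $Z$ by a quantifier over a theory
$\zeta$, and $k\in Z$ by $k\in A(\zeta)$. We obtain a lattice formula
$\Psi(\theta_1,\dots,\theta_m,r)$ that defines $R$ when $r=\rho$.

Duality is an automorphism of $\B$ that preserves $R$ and sends $\rho$ to
$\dual\rho$. So $\Psi$ also defines $R$ when $r=\dual\rho$. Therefore $R$ is
defined by
$$\exists\,r\ \bigl(r\in\{\rho,\dual\rho\}\ \&\ \Psi(\theta_1,\dots,\theta_m,
r)\bigr).$$
By Lemma~\ref{factors}(iii), this can be written without parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{automorphisms}}]
Duality is non-trivial because $\rho\ne\dual\rho$. Let $\varphi$ be an
automorphism of $\B$. By Lemma~\ref{factors}(iii),
$\varphi(\rho)\in\{\rho,\dual\rho\}$. Composing $\varphi$ with duality if
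necessary, we may assume that $\varphi(\rho)=\rho$. Each number is definable
in $(\mathbb N,+,\cdot)$. So, by Proposition~\ref{identities}, each theory
$\langle u=v\rangle$ is definable with the parameter $\rho$ and is fixed by
$\varphi$. Every theory is a join of such theories, and $\varphi$ preserves
arbitrary joins. Thus $\varphi$ is the identity map.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{axiom}}]
It suffices to find a sentence for $\B$ and dualize it. We have formulas with
the parameter $\rho$ that interpret $(\mathbb N,1,+,\cdot)$ in $\B$ and define
two maps $d,e\colon\mathbb N\to\B$. Here $d(k)=\langle\varepsilon_k\rangle$,
and $e(k)$ is the theory generated by the identity with number $k$. Replace
$\rho$ by a variable $r$ and read these formulas in an arbitrary lattice $L$.
For $a\in L$, put
$$A(a)=\{k\mid d(k)\le a\},\qquad I(a)=\{k\mid e(k)\le a\}.$$
Our sentence says that there is $r$ with the following properties.
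\begin{itemize}
\item[1)]The formulas interpret a structure $(N,1,+,\cdot)$ and define maps
$d,e\colon N\to L$. The map $k\mapsto k+1$ is injective and omits~1, and
$$k+(l+1)=(k+l)+1,\qquad k\cdot1=k,\qquad k(l+1)=kl+k.$$
\item[2)]For every $k\in N$ there is $a\in L$ with $A(a)=N\setminus\{k\}$.
\item[3)]If $A(a)$ contains 1 and is closed under $k\mapsto k+1$, then
$A(a)=N$.
\item[4)]We have $a\le b$ if and only if $I(a)\subseteq I(b)$.
\item[5)]Every set $I(a)$ satisfies the arithmetical formula $T(X)$ from the
proof of Theorem~\ref{definability}, and every set $A(b)$ satisfying $T(X)$
equals $I(a)$ for some $a$.
\end{itemize}
This is a first-order sentence, and it holds in $\B$ with $r=\rho$.

Suppose that it holds in a complete lattice $L$. Let $K\subseteq N$ and
$b=\bigvee_{k\in K}d(k)$. If $l\notin K$, then by~2) some upper bound of all
$d(k)$ with $k\in K$ is not above $d(l)$. Hence $A(b)=K$. So every subset of
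$N$ has the form $A(b)$, and~3) is the full induction axiom. By~1) and
Dedekind's theorem, $(N,1,+,\cdot)$ is isomorphic to
$(\mathbb N,1,+,\cdot)$. Now~4) and~5) say that $a\mapsto I(a)$ is an order
isomorphism from $L$ onto $\{\Id(\theta)\mid\theta\in\B\}$. Thus $L\cong\B$.
\end{proof}

\section{Corollaries}
\label{corol}

The first corollary is immediate from Theorem~\ref{definability}. It contains
the analogue for $\OC$ of the conjecture of Je\v{z}ek and McKenzie, and it
should be compared with Proposition~\ref{Com}.

\begin{corollary}
\label{fb}
Every overcommutative variety with a finite, or just recursively enumerable,
identity basis is definable up to duality in $\OC$.\qed
\end{corollary}

In the same way, each of the following properties of an overcommutative
variety is definable in $\OC$: being finitely based, being given by one
identity, having an independent basis, having a decidable equational theory,
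and being generated by a monoid, by a group, or by a finitely generated
semigroup.

Only countably many varieties can be definable up to duality. Nevertheless,
lattice formulas separate all overcommutative varieties as far as duality
allows.

\begin{corollary}
\label{types}
If $\mathcal V$ and $\mathcal W$ satisfy the same first-order formulas in
$\OC$, then $\mathcal W=\mathcal V$ or $\mathcal W=\dual{\mathcal V}$.
\end{corollary}

\begin{proof}
Otherwise choose an identity that distinguishes $\mathcal V$ from
$\mathcal W$ and one that distinguishes $\mathcal V$ from
$\dual{\mathcal W}$. Consider the set of all $\mathcal X\in\OC$ such that
$\mathcal X$ or $\dual{\mathcal X}$ agrees with $\mathcal V$ on both
identities. It is definable by Theorem~\ref{definability}, and it contains
$\mathcal V$ but not $\mathcal W$.
\end{proof}

Both translations in the proof of Theorem~\ref{definability} are effective
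and apply to sentences. This gives

\begin{corollary}
\label{theory}
The elementary theory of $\OC$ and true second-order arithmetic are many-one
reducible to each other.\qed
\end{corollary}

We now return to $\SEM$. Quantifying over periodic varieties turns out to add
nothing to what can be said about overcommutative ones.

\begin{corollary}
\label{in SEM}
A relation between overcommutative varieties is definable in $\SEM$ if and
only if it is definable in $\OC$. Every automorphism of $\SEM$ acts on $\OC$
as the identity map or as duality.
\end{corollary}

\begin{proof}
The variety $\mathcal{COM}$ is definable in $\SEM$
(see~\cite[Section~1]{Ver-def}). So formulas can be relativized to $\OC$, and
automorphisms of $\SEM$ restrict to $\OC$. On the other hand, a relation
definable in $\SEM$ is self-dual and second-order definable, by the argument
used for necessity in Theorem~\ref{definability}. It remains to apply
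Theorems~\ref{definability} and~\ref{automorphisms}.
\end{proof}

Finally, our results reach some periodic varieties. Call an identity
\emph{doubled} if every letter occurring in it occurs at least twice on each
side. Varieties given by doubled identities need not be locally finite, as the
Burnside identities $x^m=x^{m+n}$ with $m\ge2$ show.

\begin{corollary}
\label{doubled}
Let $\mathcal V$ be a variety given by a finite system of balanced identities
or by a finite system of doubled identities. Then $\mathcal V$ is definable
up to duality in $\SEM$.
\end{corollary}

\begin{proof}
The identities of $\mathcal V\vee\mathcal{COM}$ are the balanced identities of
$\mathcal V$, and they form a recursively enumerable set. By
Corollaries~\ref{fb} and~\ref{in SEM}, this join is definable up to duality in
$\SEM$. In the balanced case it equals $\mathcal V$. In the doubled case it
suffices to show that $\mathcal V$ is the least variety $\mathcal X$ with
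$\mathcal X\vee\mathcal{COM}=\mathcal V\vee\mathcal{COM}$.

Let such a variety $\mathcal X$ satisfy $u=v$, and let $z$ be a new letter.
The balanced identity $uzv=vzu$ holds in $\mathcal X$, and hence in
$\mathcal V$. Consider a deduction of it from the doubled basis. A letter that
occurs only once in a word can occur neither in the factor being replaced nor
in the factor replacing it. So $z$ occurs exactly once in each word of the
deduction, and each step takes place entirely on one side of $z$. The steps on
the left of $z$ form a deduction of $u=v$. Thus
$\mathcal V\subseteq\mathcal X$.
\end{proof}

\end{document}
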